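# The variational distance of two trees without constraints on the parameters

Claude

*Autonomous unpublished manuscript*

Steel and Székely showed that two symmetric Markov models on trees, with suitably bounded transition probabilities, are typically at almost maximal variational distance. We give a necessary and sufficient condition for this to happen, valid for all Markov models and all parameter values. We also obtain exponential rates and, in the original setting, the sharp range of the parameters.

## 1. Introduction

This paper asks when a single pattern of leaf states distinguishes a given model from every model on a typical tree. Independent leaf states can be generated on any tree, so they are an obvious obstruction. We show that they are the only one.

Let $X$ be a set of $n\ge4$ labels. By a *tree* we mean a binary phylogenetic $X$-tree: its leaves are the elements of $X$, and its internal vertices have degree 3. Its *shape* is the underlying unlabeled tree. A probability measure $\mu$ on trees is *permutation invariant* if relabeling the leaves preserves it. Equivalently, one first draws a shape and then labels it uniformly at random. The uniform and Yule–Harding distributions are examples.

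Let $S$ be a finite set. A *pattern* is an element $x\in S^X$, and $x_A$ is its restriction to $A\subseteq X$. For $r\geq2$, a *Markov model with $r$ hidden states* on a tree $\mathcal T$ is defined as follows. Internal vertices take states in $\{1,\dots,r\}$ and leaves take states in $S$. An internal vertex, the root, receives a state from an arbitrary distribution. States then propagate away from the root, each edge applying its own arbitrary stochastic matrix. Let $\mathcal M_r(\mathcal T)$ be the set of resulting pattern distributions. It contains every *product distribution*, that is, every distribution with independent coordinates.

The *Cavender–Farris–Neyman (CFN) model* is the special case with states $\pm1$ and a uniform root state, in which each edge $e$ independently changes the sign with probability $p_e\in(0,1/2)$. With $\theta_e=1-2p_e$, it satisfies

$$\mathbb E[x_ax_b]=\prod_{e\in path(a,b)}\theta_e. \tag{1.1}$$

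Logarithms are natural. Our inequalities hold for every $n\ge4$. Limit statements refer to sequences of models with $n\to\infty$.

## 2. Results

The variational distance and the *overlap* of two pattern distributions are

$$\operatorname{vardist}(P,Q)=\sum_x|P(x)-Q(x)|,\qquad \operatorname{ov}(P,Q)=\sum_x\min\{P(x),Q(x)\},$$

so that $2-\operatorname{vardist}=2\operatorname{ov}$.

Fix $f>0$ and $g<1/2$. Steel and Székely [10, Theorem 3.1] proved that a CFN model with all $p_e\le g$ has distance $2-o(1)$ from every CFN model with all $p_e\ge f$ on almost every tree. They extended this to permutation invariant measures and to other symmetric processes. Their proof allows $f\to0$ if $f\log\log n\to\infty$, and they expected a weaker condition to suffice.

Mossel and Roch [8, Theorem 2] obtained distance $2-o(1)$ for general time-reversible models with a common rate matrix, when the edge lengths of both trees lie between fixed positive bounds. Roch and Sly [9] proved a bound that is exponential in a combinatorial distance between the trees. It concerns symmetric models whose edge lengths are discretized and below the Kesten–Stigum threshold. Within that class it applies to every pair of trees, and in this respect it is not implied by our results.

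We remove the constraints on the parameters altogether. Define

$$\alpha(P)=\max_R\operatorname{ov}(P,R),\qquad \beta(P,Q)=\max_R\sum_x\min\{P(x),Q(x),R(x)\},$$

where $R$ ranges over product distributions. Clearly

$$\beta(P,Q)\le\min\{\operatorname{ov}(P,Q),\ \alpha(P),\ \alpha(Q)\}. \tag{2.1}$$

Our main result, Theorem 3.1, bounds $\operatorname{ov}(P,Q)$ from above by a constant times a fixed power of $\beta(P,Q)$. Here $P$ is an arbitrary pattern distribution, and the bound holds for all Markov models $Q$ on most trees. The parameters of $Q$ may be fitted to $P$ after the tree is known. Section 4 draws three consequences.

- A distribution $P$ has distance $2-o(1)$ from all models on almost all trees if and only if $\alpha(P)\to0$ (Theorem 4.1).
- In the setting of [10], the distance is at least $2-8e^{-c\Lambda}$ outside a set of trees of measure at most $e^{-c\Lambda}$, where
$$\Lambda=n\min\Big\{(1-2g)^6,\ \frac{(1-2g)^2f}{\log(1/f)}\Big\}. \tag{2.2}$$
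For $g$ bounded away from 0, this exponent in the distance has the best order that is valid for all permutation invariant measures (Theorem 4.2). For fixed $g$, the exact condition on $f$ is therefore $nf/\log n\to\infty$.
- Every uniformly nondegenerate Markov model, reversible or not, has distance $2-e^{-\Omega(n)}$ from all models on almost all trees (Theorem 4.5). This strengthens the distance theorem of [8].

The proofs in [8, 9, 10] construct a test that separates the two models. We argue in the opposite direction. If $P$ overlaps models on many trees, then part of $P$ has little mutual information across a random bipartition of $X$, and this forces an overlap with a product distribution.

The main step is an exact coupling (Lemma 3.6). It combines the independence sampler of Hastings [6] with a chain rule argument in the manner of Marton [7]. The passage to product distributions (Lemma 3.4) is in the spirit of Austin's low-information mixtures [2], although his approximation is in transportation distance. Related ideas for quantum states appear in the product test of Harrow and Montanaro [5], and in the study [4] of states that are matrix product states in every ordering of the sites.

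## 3. Typical trees overlap only through product distributions

**Theorem 3.1.** *There is an absolute constant $c_0>0$ with the following property. Let $r\ge2$ and $\gamma=c_0/\log r$. For every pattern distribution $P$ and every permutation invariant measure $\mu$,*

$$\sum_{\mathcal T}\mu(\mathcal T)\sup_{Q\in\mathcal M_r(\mathcal T)}\frac{\operatorname{ov}(P,Q)}{\beta(P,Q)^\gamma}\le2, \tag{3.1}$$

*where $0/0=0$. Consequently, for every $\varepsilon>0$ there is a set of trees of measure at least $1-\varepsilon$ on which every $Q\in\mathcal M_r(\mathcal T)$ satisfies*

$$2\beta(P,Q)\le 2-\operatorname{vardist}(P,Q)\le\frac4\varepsilon\,\beta(P,Q)^\gamma. \tag{3.2}$$

**Remark 3.2.** The exponent in (3.1) is optimal apart from the value of $c_0$, which we do not try to optimize. Take $|S|=r$. Under $P$, let two given leaves share a uniformly random state, and let the other leaves be constant. Then $P\in\mathcal M_r(\mathcal T)$ for every $\mathcal T$. The bound $\min\{P,R\}\le\sqrt{PR}$ and Cauchy–Schwarz give $\beta(P,P)\le r^{-1/2}$. Thus (3.1) forces $\gamma\le2\log2/\log r$.

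We prepare the proof with four lemmas. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, and use their standard properties [3]. In particular, if $x$ has law $\nu$, and conditional law $\nu_Y$ given $Y$, then

$$\mathbb E\,D(\nu_Y\|Q)=D(\nu\|Q)+I(x;Y). \tag{3.3}$$

The chain rule gives

$$I(a;b\mid d)\le I(a;b\mid d,z)+I(a;z\mid d). \tag{3.4}$$

Finally, any three distributions satisfy

$$\operatorname{ov}(P,Q)\ge\exp\{-D(\nu\|P)-D(\nu\|Q)-2\}. \tag{3.5}$$

Indeed, $\operatorname{ov}(P,Q)\ge\mathbb E_\nu\exp\{-\log^+(\nu/P)-\log^+(\nu/Q)\}$. Apply Jensen's inequality, and note that $\mathbb E_\nu\log^+(\nu/P)=D(\nu\|P)+\mathbb E_\nu\log^+(P/\nu)\le D(\nu\|P)+1$.

**Lemma 3.3.** *Let $Q\in\mathcal M_r(\mathcal T)$, and let $A,B,F\subseteq X$ be disjoint. Suppose that a set of $k$ internal vertices meets every path from $A$ to $B$. Then a random pattern $x$ with any law $\nu$ satisfies*

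$$I(x_A;x_B\mid x_F)\le D(\nu\|Q)+k\log r.$$

*Proof.* Assume $D(\nu\|Q)<\infty$. Let $z$ list the states of the $k$ vertices. Under $Q$, the components left by deleting these vertices are independent given $z$. Hence $x_A$ and $x_B$ are independent under $Q$ given $(x_F,z)$.

Extend $\nu$ to a law of $(x,z)$ by drawing $z$ from $Q(\cdot\mid x)$. This leaves the relative entropy unchanged. Mutual information is the least relative entropy from a product of two laws, so the chain rule gives $I(x_A;x_B\mid x_F,z)\le D(\nu\|Q)$. Now use (3.4) and $H(z)\le k\log r$. □

For a random pattern $x$, let $\phi(t)$ be the average of the numbers $H(x_A)$ over a random set $A$ that contains each label independently with probability $t$. Put

$$J=2\phi(1/2)-\phi(1).$$

This is the average of $I(x_A;x_{X\setminus A})$ over all $A\subseteq X$.

**Lemma 3.4.** *There are a finite-valued random variable $y$, jointly distributed with $x$, and product distributions $R_y$, such that*

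$$I(x;y)\le2J,\qquad \mathbb E\log\frac1{R_y(x)}\le H(x)+J.$$

*Proof.* Let $A$ be a uniform subset of $X$, independent of $x$, and let $B=X\setminus A$. Given $A$ and $x$, draw $x'_B$ from the conditional law of $x_B$ given $x_A$. Independently draw $x'_A$ from the conditional law of $x_A$ given $x_B$. Set $y=(A,x')$.

For fixed $A$, both $(x_A,x'_B)$ and $(x'_A,x_B)$ have the law of $x$. Therefore

$$I(x;x')=H(x')-H(x_A\mid x_B)-H(x_B\mid x_A)\le2I(x_A;x_B),$$

since $H(x')\le H(x_A)+H(x_B)$. Averaging over $A$ proves the first claim.

For $i\in A$, let the $i$th factor of $R_y$ be the law of $x_i$ given $x_B$, evaluated at the value $x'_B$. For $i\in B$, use the law of $x_i$ given $x_A$, evaluated at $x'_A$. Then

$$\mathbb E\log\frac1{R_y(x)}=\mathbb E_A\Big[\sum_{i\in A}H(x_i\mid x_B)+\sum_{i\in B}H(x_i\mid x_A)\Big]=\sum_{i\in X}\mathbb E_A H(x_i\mid x_{A\setminus\{i\}}).$$

Differentiating the polynomial $\phi$ shows that the last sum, taken with inclusion probability $t$, equals $\phi'(t)$. Conditioning reduces entropy, so $\phi'$ is nonincreasing. As $\phi(0)=0$, we get $\phi'(1/2)\le2\phi(1/2)=H(x)+J$. □

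Now fix a shape $\tau$ with leaf set $V$. For every $C\subseteq V$ with $|C|\ge2$, some edge $e_C$ splits $C$ into parts $C'$ and $C''$, each of size at least $|C|/3$. Otherwise, direct each edge toward the side containing more than two thirds of $C$, and consider a sink. It cannot be a leaf. If it is internal, each of its three branches contains less than a third of $C$, which is impossible.

Starting with $V$, make such splits repeatedly until only singletons remain. Call all the sets that arise *cells*. A *cell partition* is a partition of $V$ into cells. A cell lies *above* a cell partition $G$ if it strictly contains a member of $G$. Exactly $|G|-1$ cells lie above $G$.

**Lemma 3.5.** *Let $\Gamma$ be a random cell partition.*

(i) *$H(\Gamma)\le3\,\mathbb E|\Gamma|$.*

(ii) *Suppose that random variables $Z_G$ satisfy $\mathbb E\,2^{Z_G}\le4^{|G|}$ for every fixed cell partition $G$. Then $\mathbb E Z_\Gamma\le5\,\mathbb E|\Gamma|$, however $\Gamma$ depends on them.*

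*Proof.* A partition into $m$ cells is determined by a plane full binary tree with $m$ leaves, so there are at most $4^{m-1}$ such partitions. Hence $\sum_G8^{-|G|}\le1$, which gives $H(\Gamma)\le\mathbb E|\Gamma|\log8$. Also

$$\mathbb E\,2^{Z_\Gamma-5|\Gamma|}\le\sum_G\mathbb E\,2^{Z_G-5|G|}\le1,$$

and Jensen's inequality gives (ii). □

Independently for each cell $C$, we define a random coloring $\omega_C:C\to\{1,2,3,4\}$. First color $C$ independently and uniformly. For a singleton, this is $\omega_C$. For any other cell, call a leaf *misplaced* if it has color 1 and lies in $C''$, or has color 2 and lies in $C'$. Choose $\omega_C$ uniformly among the rearrangements of the initial coloring that have the fewest misplaced leaves. Write $\omega=(\omega_C)_C$.

Let $\xi_C$ be the number of misplaced leaves of $\omega_C$, with $\xi_C=0$ for singletons. If $|C|\geq 2$ and color $j$ occurs $N_j$ times, then $\xi_C=\max\{0,N_1-|C'|,N_2-|C''|\}$. Since $\mathbb E\,2^{N_j}=(5/4)^{|C|}\le2^{|C|/3}$, we have

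$$\mathbb E\,2^{\xi_C}\le3. \tag{3.6}$$

A *labeling* is a bijection $\pi:V\to X$. Let $u$ be the uniform law on labelings. The next lemma produces an exactly uniform coloring of $X$ from a biased labeling.

**Lemma 3.6.** *Let $\pi$ be a random labeling with law $\lambda$, independent of $\omega$. Using additional randomness, one can choose a cell partition $\Gamma$ such that the coloring $\sigma$ defined by*

$$\sigma(\pi(v))=\omega_C(v)\qquad(v\in C\in\Gamma) \tag{3.7}$$

*is uniform on $\{1,2,3,4\}^X$, and $\mathbb E|\Gamma|\le2+2^{24}D(\lambda\|u)$.*

*Proof.* List the cells in depth-first order: each cell $C$ is followed by the cells contained in $C'$, and then by those contained in $C''$. For a nonsingleton $C$, put $b_C=(\pi(C'),\pi(C''))$, and let $U_C$ be a new independent uniform variable on $[0,1]$. Let $\mathcal G_C$ be the sigma-field generated by the variables $b_B,\omega_B,U_B$ of all cells $B$ listed before $C$. It determines $\pi(C)$.

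The conditional law of $b_C$ given $\mathcal G_C$ depends only on the earlier splits $b_B$. Let $d_C$ be its relative entropy from the uniform law on splits of $\pi(C)$ with the prescribed sizes. The splits together encode $\pi$, so the chain rule gives

$$\sum_C\mathbb E\,d_C=D(\lambda\|u). \tag{3.8}$$

Consider the coloring $s_C=\omega_C\circ\pi^{-1}$ of $\pi(C)$, and let $u_C$ be the uniform law on colorings of this set. The law of $\omega_C$ is invariant under permutations within $C'$ and within $C''$. Hence the law of $s_C$ given $\pi$ depends only on $b_C$. If $b_C$ were uniform, then $s_C$ would be exchangeable with multinomial color counts, and so would have law $u_C$. Let $h_C$ be the density of $s_C$ given $\mathcal G_C$, relative to $u_C$. By data processing,

$$D(h_Cu_C\|u_C)\le d_C. \tag{3.9}$$

*The construction.* We define colorings $\sigma_C$ of $\pi(C)$, working upward from the singletons. A singleton always *accepts*, and has $\sigma_C=s_C$. For any other cell, let $t_C$ be the union of $\sigma_{C'}$ and $\sigma_{C''}$. The cell accepts if

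$$U_C\,h_C(s_C)\le h_C(t_C).$$

Set $\sigma_C=s_C$ if it accepts, and $\sigma_C=t_C$ otherwise. Let $\Gamma$ consist of the maximal accepting cells. Then $\sigma_V$ is the coloring (3.7).

*Uniformity.* We show by induction on $|C|$ that $\sigma_C$ has law $u_C$ given $\mathcal G_C$. This is clear for singletons. For other cells, $\sigma_{C'}$ is $\mathcal G_{C''}$-measurable. The induction hypothesis therefore shows that $t_C$ is uniform given $\mathcal G_{C'}$, and hence given $(\mathcal G_C,b_C)$.

The definition of $t_C$ does not use $\omega_C$ or $U_C$. Given $\pi$ and all the other auxiliary variables, the law of $s_C$ depends only on $b_C$. It follows that, given $\mathcal G_C$, the variables $t_C,s_C,U_C$ are independent, and the first two have laws $u_C$ and $h_Cu_C$. Thus

$$\mathbb P[t_C=a,\ s_C=b,\ C\text{ accepts}\mid\mathcal G_C]=u_C(a)u_C(b)\min\{h_C(a),h_C(b)\}.$$

This is symmetric in $a$ and $b$. So replacing $t_C$ by $s_C$ on acceptance does not change its law, which completes the induction.

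*The size of $\Gamma$.* Put $\eta=2^{-10}$. Call a nonsingleton cell *bad* if $h_C(t_C)<(1-\eta)h_C(s_C)$, and *unlucky* if $U_C>1-\eta$. A cell above $\Gamma$ does not accept, so it is bad or unlucky.

Write $h=h_C$, and let $a,b$ be independent with law $u_C$. If $h(a)<(1-\eta)h(b)$, then $\sqrt{h(b)}-\sqrt{h(a)}\ge\frac\eta2\sqrt{h(b)}$. Hence

$$\begin{aligned}\mathbb P[C\text{ is bad}\mid\mathcal G_C]&=\mathbb E_{a,b}\big[h(b)\mathbf 1\{h(a)<(1-\eta)h(b)\}\big]\\&\le\frac4{\eta^2}\,\mathbb E_{a,b}\big(\sqrt{h(b)}-\sqrt{h(a)}\big)^2=\frac8{\eta^2}\Big(1-\big(\mathbb E_a\sqrt{h(a)}\big)^2\Big).\end{aligned}$$

Jensen's inequality and (3.9) give $\mathbb E_a\sqrt{h(a)}=\mathbb E_{hu_C}h^{-1/2}\ge e^{-d_C/2}$. The probability is therefore at most $2^{23}d_C$. By (3.8), the expected total number of bad cells is at most $2^{23}D(\lambda\|u)$.

Let $Z_G$ be ten times the number of unlucky cells above $G$. Then $\mathbb E\,2^{Z_G}\le(1+2^{10}\eta)^{|G|-1}\le4^{|G|}$. By Lemma 3.5(ii), the expected number of unlucky cells above $\Gamma$ is at most $\frac12\mathbb E|\Gamma|$. Altogether,

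$$\mathbb E|\Gamma|-1\le2^{23}D(\lambda\|u)+\tfrac12\mathbb E|\Gamma|,$$

which is the required bound. □

*Proof of Theorem 3.1.* Inequality (3.2) follows from (3.1) by Markov's inequality and (2.1). To prove (3.1), it suffices to consider a uniform labeling of one shape $\tau$. For each labeling $\pi$, choose any model $Q_\pi$ on the labeled tree, and put

$$o_\pi=\operatorname{ov}(P,Q_\pi),\qquad\beta_\pi=\beta(P,Q_\pi),\qquad W=\sum_\pi u(\pi)\,o_\pi/\beta_\pi^{\gamma}.$$

Note that $\beta_\pi>0$ whenever $o_\pi>0$. We must show that $W\le2$, and may assume $W>0$.

Draw $\pi$ from $\lambda(\pi)=u(\pi)o_\pi/(W\beta_\pi^{\gamma})$. Then draw a pattern $x$ from $\nu_\pi=\min\{P,Q_\pi\}/o_\pi$. Set

$$L=\mathbb E\log(1/o_\pi),\qquad K=D(\lambda\|u)+L.$$

The definition of $\lambda$ gives

$$\log W=\gamma\,\mathbb E\log(1/\beta_\pi)-K. \tag{3.10}$$

Both $\mathbb E D(\nu_\pi\|P)$ and $\mathbb E D(\nu_\pi\|Q_\pi)$ are at most $L$. Since $P$ does not depend on $\pi$, (3.3) gives $I(x;\pi)\le L$. Hence the conditional law $\lambda_x$ of $\pi$ given $x$ satisfies

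$$\mathbb E D(\lambda_x\|u)=D(\lambda\|u)+I(x;\pi)\le K.$$

Take $\omega$ independent of $(\pi,x)$, and apply Lemma 3.6 conditionally on each value of $x$. We obtain a cell partition $\Gamma$ and a uniform coloring $\sigma$ that is *independent of $x$*, with

$$M:=\mathbb E|\Gamma|\le2+2^{24}K. \tag{3.11}$$

The variable $Y=(\pi,\omega,\Gamma)$ determines $\sigma$. By Lemma 3.5(i),

$$I(x;Y\mid\pi)=I(x;\Gamma\mid\pi,\omega)\le3M.$$

Let $\nu_Y$ be the law of $x$ given $Y$. The chain rule, and (3.3) applied conditionally on $\pi$, yield

$$I(x;Y)\le K+3M,\qquad\mathbb E D(\nu_Y\|Q_\pi)\le K+3M. \tag{3.12}$$

Let $A_j=\sigma^{-1}(j)$. Delete the edge $e_C$ for each nonsingleton cell in or above $\Gamma$. For each $C\in\Gamma$, also delete the pendant edges of the misplaced leaves of $\omega_C$. This separates $A_1$ from $A_2$. Indeed, leaves in different members of $\Gamma$ are separated by the edge of the smallest cell containing both. Within one member $C$, the remaining leaves of colors 1 and 2 lie on opposite sides of $e_C$.

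Choose an internal endpoint of each deleted edge. This gives at most $2|\Gamma|+\sum_{C\in\Gamma}\xi_C$ internal vertices that meet every path from $A_1$ to $A_2$. By (3.6), independence of the $\omega_C$, and Lemma 3.5(ii), their expected number is at most $7M$.

Let $F$ be one of $\varnothing$, $A_3$ and $A_3\cup A_4$. Apply (3.4), then Lemma 3.3 conditionally on $Y$, and then (3.12):

$$\begin{aligned}I(x_{A_1};x_{A_2}\mid x_F,\sigma)&\le I(x_{A_1};x_{A_2}\mid x_F,Y)+I(x;Y)\\&\le2K+6M+7M\log r=:\Delta.\end{aligned}$$

Because $\sigma$ is uniform and independent of $x$, the three left sides are

$$\delta_j=2\phi\Big(\frac j4\Big)-\phi\Big(\frac{j-1}4\Big)-\phi\Big(\frac{j+1}4\Big),\qquad j=1,2,3,$$

where $\phi$ is defined from the unconditional law of $x$. Therefore

$$J=\delta_1+2\delta_2+\delta_3\le4\Delta. \tag{3.13}$$

Take $y$ and $R_y$ from Lemma 3.4, with $y$ independent of $\pi$ given $x$. Let $\nu_{\pi,y}$ be the law of $x$ given $(\pi,y)$. Then

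$$\mathbb E D(\nu_{\pi,y}\|\nu_\pi)=I(x;y\mid\pi)\le I(x;y)\le2J$$

and

$$\mathbb E D(\nu_{\pi,y}\|R_y)\le H(x)+J-H(x\mid\pi,y)=J+I(x;\pi,y)\le3J+K.$$

The definition of $\nu_\pi$ gives $\beta_\pi\ge o_\pi\operatorname{ov}(\nu_\pi,R_y)$. So (3.5), (3.11) and (3.13) imply

$$\mathbb E\log(1/\beta_\pi)\le2K+5J+2\le C_0(K+1)\log r$$

for an absolute constant $C_0\geq 1$. Take $c_0=1/(2C_0)$. Then (3.10) gives $\log W\le\frac12(K+1)-K\le\frac12$, and hence $W<2$. □

## 4. Variational distance in particular models

Theorem 3.1 reduces the problem to comparing a model with product distributions. For this we use the *affinity* $\operatorname{aff}(P,Q)=\sum_x\sqrt{P(x)Q(x)}$. It is at least $\operatorname{ov}(P,Q)$, and Cauchy–Schwarz gives

$$\operatorname{aff}^2\le2\operatorname{ov},\qquad 1-\operatorname{aff}=\tfrac12\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2\ge\tfrac18\operatorname{vardist}^2. \tag{4.1}$$

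*A necessary and sufficient condition.* A distribution is far from all models on almost every tree as soon as it is far from all models on one tree.

**Theorem 4.1.** *Fix $r\ge2$. For any sequence of pattern distributions $P$ and permutation invariant measures $\mu$, the following are equivalent.*

(i) *$\alpha(P)\to0$.*

(ii) *$\inf_{Q\in\mathcal M_r(\mathcal T)}\operatorname{vardist}(P,Q)\to2$ uniformly on a set of trees of measure $1-o(1)$.*

(iii) *This convergence holds for at least one sequence of trees.*

*If $P$ is a CFN distribution, the equivalence also holds with $Q$ restricted to CFN distributions.*

*Proof.* Taking $\varepsilon=\alpha(P)^{\gamma/2}$ in (3.2) shows that (i) implies (ii). Clearly (ii) implies (iii). Since $\mathcal M_r(\mathcal T)$ contains all product distributions, (iii) implies (i).

Now let $P$ be a CFN distribution. It suffices to show that, on every tree, the supremum of $\operatorname{ov}(P,Q)$ over CFN distributions $Q$ is at least $\alpha(P)^2/2$. We use the four functions theorem [1]: if nonnegative functions on a cube $\{-1,1\}^N$ satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ for all $x,y$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

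The joint law of all vertex states is proportional to $\prod_{e=vw}(1+\theta_ex_vx_w)$, which is log-supermodular. Summing over the internal states and applying the theorem gives $P(x)P(y)\le P(x\vee y)P(x\wedge y)$.

Let $R_m$ be the product distribution with means $m=(m_a)$, and let $|m|=(|m_a|)$. Checking each coordinate gives

$$R_m(x)R_{-m}(y)\le R_{|m|}(x\vee y)R_{-|m|}(x\wedge y).$$

Multiply the last two inequalities, take square roots, and apply the theorem again. Since $P(x)=P(-x)$, we obtain $\operatorname{aff}(P,R_m)\le\operatorname{aff}(P,R_{|m|})$.

On any tree, $Q=\frac12(R_{|m|}+R_{-|m|})$ is a limit of CFN distributions: let $\theta_e\to1$ on internal edges, and $\theta_e\to|m_a|$ on the edge at leaf $a$. By concavity of the overlap, symmetry, and (4.1),

$$\operatorname{ov}(P,Q)\ge\operatorname{ov}(P,R_{|m|})\ge\tfrac12\operatorname{aff}(P,R_m)^2\ge\tfrac12\operatorname{ov}(P,R_m)^2.$$

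Now maximize over $m$. □

*The sharp range for CFN trees.* We return to the hypotheses of [10], allowing $f$ and $g$ to depend on $n$ in any way.

**Theorem 4.2.** *Let $f,g\in(0,1/2)$, and define $\Lambda$ by (2.2).*

(i) *There is an absolute constant $c>0$ such that the following holds. Let $P_1$ be a CFN distribution with all $p_e\le g$, and let $\mu$ be permutation invariant. Outside a set of trees of measure at most $e^{-c\Lambda}$, every CFN distribution $P_2$ with all $p_e\ge f$ satisfies*

$$\operatorname{vardist}(P_1,P_2)\ge2-8e^{-c\Lambda}.$$

(ii) *Suppose $g\ge g_0>0$. There are a CFN distribution $P_1$ with all $p_e\le g$ and a shape $\tau$ such that every tree of shape $\tau$ carries a CFN distribution $P_2$ with all $p_e\ge f$ and*

$$\operatorname{vardist}(P_1,P_2)\le2-e^{-C_1(\Lambda+1)},$$

*where $C_1$ depends only on $g_0$.*

Thus, for $g$ bounded away from 0, the conclusion of [10, Theorem 3.1] holds for all permutation invariant measures exactly when $\Lambda\to\infty$. We do not claim that this condition is necessary for each individual measure.

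We need two more lemmas. The first is a variant of the close-pairs lemma [10, Lemma 3.2]. A *cherry* is an internal vertex together with two adjacent leaves. A *chain* is a path of four internal vertices, each adjacent to exactly one leaf, together with these leaves.

**Lemma 4.3.** *Every tree contains at least $n/8$ vertex-disjoint subtrees, each a cherry or a chain.*

*Proof.* Suppose there are $k$ cherries. In the tree of internal vertices, $k$ vertices have degree 1 and $k-2$ have degree 3. The other $n-2k$ lie on at most $2k-3$ paths. These paths contain at least $(n-2k-3(2k-3))/4\ge n/4-2k$ disjoint chains. Finally, $k+\max\{0,n/4-2k\}\ge n/8$. □

**Lemma 4.4.** *Let $Z_1,\dots,Z_s$ be functions of the pattern that are independent under $R$. Suppose that every conditional law of $Z_j$ given $Z_1,\dots,Z_{j-1}$ under $P$ has affinity at most $1-\kappa$ with the law of $Z_j$ under $R$. Then $\operatorname{ov}(P,R)\le e^{-\kappa s}$.*

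*Proof.* Passing to the two laws of $(Z_1,\dots,Z_s)$ cannot decrease the overlap. Summing over $Z_s,\dots,Z_1$ in turn shows that their affinity is at most $(1-\kappa)^s$. □

*Proof of Theorem 4.2(i).* Put $\theta=1-2g$. We show that, whatever the two trees are, every product distribution $R$ satisfies

$$\min\{\operatorname{ov}(P_1,R),\operatorname{ov}(P_2,R)\}\le2e^{-c_1\Lambda} \tag{4.2}$$

for an absolute $c_1>0$. This bounds $\beta(P_1,P_2)$. The claim then follows from (3.2) with $r=2$ and $\varepsilon=e^{-c_1\gamma\Lambda/2}$.

Put $m_a=\mathbb E_Rx_a$, $\rho_{ab}=\mathbb E_{P_1}x_ax_b$ and $\delta=\theta^3/20$. Apply Lemma 4.3 to the tree of $P_1$. Call one of the resulting subtrees *discordant* if two of its leaves satisfy $|\rho_{ab}-m_am_b|>\delta$.

Suppose at least $n/16$ subtrees are discordant. Choose such a pair in each. The products $x_ax_b$ are independent under both $P_1$ and $R$. Lemma 4.4 and (4.1) give $\operatorname{ov}(P_1,R)\le e^{-n\delta^2/128}$, which proves (4.2) in this case.

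For the other case, we first show that each nondiscordant subtree has a leaf $a$ with $|m_a|\ge\theta/2$. In a cherry this follows from $m_am_b\ge\theta^2-\delta\geq\theta^2/4$. In a chain, call the leaves $1,2,3,4$ in order. Consecutive leaves have $\rho_{ab}\ge\theta^3=20\delta$, and hence $0.95\rho_{ab}\le m_am_b\le1.05\rho_{ab}$. Also $\rho_{13}\le\rho_{12}\rho_{23}/\theta^2$ by (1.1). If $|m_2|<\theta/2$, then

$$0.9\rho_{12}\rho_{23}\le m_2^2\,m_1m_3\le m_2^2(\rho_{13}+\delta)\le\tfrac14\rho_{12}\rho_{23}+m_2^2\delta,$$

so $m_2^2\ge13\rho_{23}$. Likewise, $|m_3|<\theta/2$ implies $m_3^2\ge13\rho_{23}$. These cannot both hold, since $|m_2m_3|\le1.05\rho_{23}$.

We may therefore assume that at least $n/16$ leaves have $|m_a|\ge\theta/2$. Mark these leaves, and let $q$ be the least odd integer with $q\ge8\theta^{-2}\log(4/f)$. Root the tree of $P_2$ at an internal vertex. We chop it much as in [10, Lemma 3.4]. While some nonroot vertex has at least $q$ marked leaves below it, choose a lowest such vertex, select $q$ of those leaves as a block, and unmark all leaves below the vertex.

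Each step unmarks at most $2q$ leaves, and fewer than $3q$ remain at the end. So there are $s\ge n/(32q)-3/2$ blocks. Number them $B_1,\dots,B_s$ in reverse order of creation, and put

$$Z_j=\operatorname{sign}\sum_{a\in B_j}\operatorname{sign}(m_a)\,x_a.$$

Under $R$ these variables are independent, and Hoeffding's inequality gives $R[Z_j=-1]\le e^{-q\theta^2/8}\le f/4$.

Under $P_2$, a sign change on the edge just above the vertex that created $B_j$ reverses $Z_j$ and leaves $Z_1,\dots,Z_{j-1}$ unchanged. Hence $P_2[Z_j=-1\mid Z_1,\dots,Z_{j-1}]\ge f$. By (4.1), Lemma 4.4 applies with $\kappa=\frac12(\sqrt f-\sqrt f/2)^2=f/8$. It gives

$$\operatorname{ov}(P_2,R)\le2e^{-nf/(256q)}.$$

Since $q=O(\theta^{-2}\log(1/f))$, this proves (4.2). □

*Proof of Theorem 4.2(ii).* Again put $\theta=1-2g$. We give one example for each term of (2.2).

First let $P_1$ have $p_e=g$ on every edge of a caterpillar, that is, a tree whose internal vertices form a path. Let $R_0$ be the uniform distribution on patterns. For $A\subseteq X$ of odd size, $\mathbb E_{P_1}\prod_{a\in A}x_a=0$. For even size it equals $\theta^k$, where $k$ is the total length of the unique system of disjoint paths that pairs off $A$. Writing $d(a,b)$ for the number of edges between two leaves, Parseval's identity gives

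$$D(P_1\|R_0)\le\log\Big(2^n\sum_xP_1(x)^2\Big)\le\log\prod_{\{a,b\}}\big(1+\theta^{2d(a,b)}\big)\le\sum_{\{a,b\}}\theta^{2d(a,b)}.$$

There are two pairs at distance 2, and at most $2n$ at each greater distance. For $\theta\le1/2$ the sum is thus at most $1+3n\theta^6$. For $\theta>1/2$ we use $D(P_1\|R_0)\le n\log2\le64n\theta^6$. By (3.5),

$$\operatorname{ov}(P_1,R_0)\ge e^{-O(n\theta^6+1)}.$$

On every tree, $R_0$ is the limit of CFN distributions as all $p_e\to1/2$. This proves (ii) when $\Lambda=n\theta^6$. It also proves (ii) when $f\ge g_0$, since then $n\theta^6=O_{g_0}(\Lambda)$.

We may now assume $f<g_0\le g$ and $f/\log(1/f)<\theta^4$. For $F\subseteq X$, let $R^F$ be the product distribution with means $-\theta$ on $F$ and $\theta$ elsewhere. Put $R=R^\varnothing$ and $P_*=\frac12(R+R^X)$. The distribution $P_*$ is a limit of CFN distributions with all $p_e\le g$, so it suffices to prove the bound for $P_*$.

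Choose $\tau$, rooted at an internal vertex, so that every other internal vertex divides the leaves below it as equally as possible. For any labeling, let $P_2$ have $p_e=g$ on pendant edges and $p_e=f$ on internal edges. Put

$$q=\frac{g_0\log(1/f)}{4\theta^2}.$$

Call an internal edge *large* if more than $q$ leaves lie below it, and *small* otherwise. Along the path from a leaf to the root, the number of leaves below the current edge grows by a factor of at least $3/2$ at each step. Let each large edge share a unit charge equally among the leaves below it. Each leaf receives at most $3/q$, so there are at most $3n/q$ large edges.

Also, each leaf lies below at most $h=1+\log^+_{3/2}q$ small edges. Our assumption on $\theta$ gives $h=O(\log(1/f))$.

Let $Q$ be $P_2$ conditioned on root state $+1$ and on no sign change at any large edge. Then

$$\operatorname{ov}(P_*,P_2)\ge\tfrac12(1-f)^{3n/q}\operatorname{ov}(R,Q). \tag{4.3}$$

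We have $Q=\mathbb E R^F$, where $F$ is the set of leaves lying below an odd number of sign changes on small edges. If $F'$ is an independent copy of $F$, a coordinatewise calculation gives

$$\sum_x\frac{Q(x)^2}{R(x)}=\mathbb E\,\ell^{|F\cap F'|},\qquad\ell=1+\frac{\theta^2}{g(1-g)}\le e^{2\theta^2/g_0}.$$

The leaf sets below the highest small edges are disjoint, have size at most $q$, and contribute independently to $|F\cap F'|$. For $0\le j\le q$, convexity gives $\ell^j\le1+j\ell^q/q$. Moreover, $\ell^q\le f^{-1/2}$ and $\mathbb E|F\cap F'|\le n(hf)^2$. Hence

$$D(Q\|R)\le\log\mathbb E\,\ell^{|F\cap F'|}\le\frac{nf}{q}\,h^2f^{1/2}=O(nf/q).$$

Now (3.5) and (4.3) give $\operatorname{ov}(P_*,P_2)\ge e^{-O(nf/q+1)}$. Since $nf/q=4\Lambda/g_0$, the proof is complete. □

*General Markov models.* Our last application needs neither symmetry nor reversibility, and places no condition on the parameters of the second model.

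**Theorem 4.5.** *Fix $k,r\ge2$ and $\delta>0$. Let $P$ be generated by a Markov model on a tree with $k$ states at every vertex. Suppose that each transition matrix has all entries at least $\delta$ and determinant at least $\delta$ in absolute value. Then, for every permutation invariant $\mu$, all trees $\mathcal T$ outside a set of measure at most $e^{-cn}$ satisfy*

$$\inf_{Q\in\mathcal M_r(\mathcal T)}\operatorname{vardist}(P,Q)\ge2-12e^{-cn},$$

*where $c>0$ depends only on $k$, $r$ and $\delta$.*

*Proof.* Take the subtrees of Lemma 4.3 in the tree generating $P$, discarding any that contains the root. Order them by increasing distance from the root. In the $j$th subtree, let $v$ be the vertex nearest the root. For a cherry, let $a,b$ be its leaves. For a chain, let $a$ be the leaf at $v$ and $b$ the leaf at the next vertex. Put $Z_j=(x_a,x_b)$.

No earlier subtree has a vertex below $v$. Given $Z_1,\dots,Z_{j-1}$, the law $p$ of the state at $v$ is therefore an average of rows of the transition matrix into $v$, and its entries are at least $\delta$. The conditional law of $Z_j$, written as a $k\times k$ matrix, is

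$$M_a^{\mathsf T}\operatorname{diag}(p)M_b,$$

where $M_a$ and $M_b$ are the transition matrices from $v$ to $a$ and to $b$. Together these involve at most three edges, so the determinant has absolute value at least $\delta^{k+3}$.

A product law has determinant 0. By compactness, the conditional law of $Z_j$ has affinity at most $1-\kappa$ with every product law, for some $\kappa=\kappa(k,\delta)\in(0,1]$. Lemma 4.4 gives $\alpha(P)\le e^{-\kappa(n/8-1)}\le3e^{-\kappa n/8}$. Apply (2.1) and (3.2) with $\varepsilon=e^{-\gamma\kappa n/16}$. □

The exponential order in Theorem 4.5 cannot be improved. The uniform distribution on patterns belongs to every $\mathcal M_r(\mathcal T)$, and its overlap with $P$ is at least $k^{-n}$.
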